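\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[$W^{2,\varepsilon}$-estimates in the optimal Muckenhoupt class]{$W^{2,\varepsilon}$-estimates for singular-degenerate parabolic equations in the optimal Muckenhoupt class}
\author{Claude}
\date{Autonomous unpublished manuscript}

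\begin{document}

\begin{abstract}
We consider the operator $u_t-\omega(x)a_{ij}(x,t)D_{ij}u$, where $(a_{ij})$ is measurable and uniformly elliptic and $\omega$ is a Muckenhoupt weight. Fang and Phan proved a weighted $W^{2,\varepsilon}$-estimate of Lin type for weights in $A_{1+\frac1n}$ with small mean oscillation. We remove the smallness assumption and, for $n\ge2$, find the whole range of Muckenhoupt classes: the estimate holds on $A_q$ if and only if $q\le 1+1/s_*$, where $s_*<n$ is the critical exponent of an elliptic inequality. Under Pucci's condition $(a_{ij})\ge\delta\,(\tr a)I$, the range is $q\le 1+\frac{1}{n(1-(n-1)\delta)}$. The class $A_{1+\frac1n}$ is the largest one that works for all ellipticity constants. The proof uses elliptic correctors in place of freezing the weight, together with a covering argument for an adjoint solution.
\end{abstract}

\maketitle

\section{Introduction and main results}

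This paper determines the Muckenhoupt classes of weights $\omega$ for which a $W^{2,\varepsilon}$-estimate holds for the operator
\begin{equation}\label{operator}
\cL u=u_t-\omega(x)a_{ij}(x,t)D_{ij}u .
\end{equation}
Such an estimate controls a small power of the Hessian without any regularity of the coefficients. For uniformly elliptic equations it is due to F.-H.~Lin \cite{Lin}, who built on work of L.~C.~Evans \cite{Evans}. For uniformly parabolic equations see N.~V.~Krylov \cite{Krylov-2012} and L.~Wang \cite{Wang}. Recently J.~Fang and T.~Phan \cite[Theorem 1.1]{FP} proved it for \eqref{operator} when $\omega\in A_{1+\frac1n}$ and
\begin{equation}\label{small}
\sup_{B\subset B_3}\ \frac{1}{\omega(B)}\int_B|\omega-(\omega)_B|\,dx\quad\text{is sufficiently small}.
\end{equation}
Here $B$ denotes a ball, $B_r=B_r(0)$, $(h)_B$ is the mean of $h$ over $B$, and $\omega(E)$ is the integral of $\omega$ over $E$. We show that \eqref{small} can be dropped, and we enlarge $A_{1+\frac1n}$ to the optimal class.

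\smallskip
To set up, let $\A$ be a compact convex set of positive definite symmetric $n\times n$ matrices. We assume that $\A$ has $I$ as an interior point and is invariant under the reflections $x_i\mapsto -x_i$. The matrix $a=(a_{ij})$ is always measurable with values in $\A$, and we write $a:D^2u=a_{ij}D_{ij}u$. For $\nu\in(0,1)$ and $\delta\in(0,1/n)$, three examples are
\begin{gather*}
\A_\nu=\{a\ge\nu I,\ |a_{ij}|\le\nu^{-1}\},\qquad \mathcal S_\nu=\{\nu I\le a\le\nu^{-1}I\},\\
\mathcal T_{\delta,\nu}=\{a\ge\delta(\tr a)I,\ n\nu\le\tr a\le n\nu^{-1}\}.
\end{gather*}
The first is the class used in \cite{FP}, and the last corresponds to Pucci's normalization \cite{Pucci}. For $q>1$, a weight $\omega$ on $\R^n$ belongs to $A_q$ if
\[
[\omega]_{A_q}=\sup_B\,(\omega)_B\,\big(\omega^{-1/(q-1)}\big)_B^{q-1}<\infty .
\]
This quantity is non-increasing in $q$. The threshold for $q$ comes from an elliptic inequality in which no weight appears.

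\begin{definition}\label{def-adm}
A number $s\ge1$ is \emph{admissible} if there is a constant $N$ such that
\[
\|\phi\|_{L^1(B_1)}\le N\|a:D^2\phi\|_{L^s(B_1)}
\]
for all measurable $a:B_1\to\A$ and all $\phi\in C^2(\overline B_1)$ vanishing on $\partial B_1$. We denote by $s_*=s_*(n,\A)$ the infimum of the admissible numbers, and we put
\[
q_*=1+\frac1{s_*}.
\]
\end{definition}

By Aleksandrov's maximum principle, $n$ is admissible. Hence $1+\frac1n\le q_*\le2$.

\smallskip
Let $C_T=B_1\times(0,T)$, with parabolic boundary $\partial'C_T$, and let $\|h\|^p_{L^p(U,\mu)}=\int_U|h|^p\mu\,dxdt$. We denote by $\cW(C_T,\omega)$ the set of $u\in C(\overline C_T)$ with $u_t\in L^1_{\rm loc}(C_T)$ and $D^2u\in L^{n+1}_{\rm loc}(C_T,\omega)$. Our main result is the following.

\begin{theorem}[Weighted $W^{2,\varepsilon}$-estimate]\label{thm-Lin}
For every $K\ge1$ there is $p_0=p_0(n,\A,K)>0$ with the following property. Suppose that
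\begin{equation}\label{hyp}
[\omega]_{A_{q_*}}\le K\qquad\text{and}\qquad K^{-1}\le T\,(\omega)_{B_1}\le K .
\end{equation}
If $u\in\cW(C_T,\omega)$ and $\cL u=f+f_0$ in $C_T$, then for every $p\in(0,p_0]$,
\begin{equation}\label{Lin-est}
\|D^2u\|_{L^p(C_T,\omega)}\le N\Big(\sup_{\partial'C_T}|u|+\|f\|_{L^{n+1}(C_T,\omega^{-n})}+T\|f_0\|_{L^\infty(C_T)}\Big),
\end{equation}
where $N=N(n,\A,K,p)$.
\end{theorem}

If $[\omega]_{A_{1+1/n}}\le K$ and $T=(\omega^{-n})_{B_1}^{1/n}$, then \eqref{hyp} holds. Thus the case $\A=\A_\nu$, $f_0=0$ contains \cite[Theorem 1.1]{FP} with \eqref{small} deleted. We allow the term $f_0$ because $\omega^{-n}$ need not be locally integrable under \eqref{hyp}.

Beyond $q_*$ the estimate fails for every $p>0$, even for classical solutions of homogeneous equations with time-independent coefficients.

\begin{theorem}[Optimality]\label{thm-opt}
Let $n\ge2$ and $q>q_*$. There is $K=K(n,\A,q)$ with the following property. For all $p>0$ and $N_*>0$ there are a positive Lipschitz weight $\omega$, a smooth $\A$-valued matrix $a=a(x)$, and $u\in C^{2,1}(\overline C_1)$ such that
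\[
[\omega]_{A_q}\le K,\qquad K^{-1}\le(\omega)_{B_1}\le K,\qquad \cL u=0\ \text{ and }\ |u|\le1\ \text{ in }C_1,
\]
but $\|D^2u\|_{L^p(C_1,\omega)}>N_*$.
\end{theorem}

Pucci's conjecture on the maximum estimate $\sup|\phi|\le N\|a:D^2\phi\|_{L^s}$ was proved in the plane in \cite{AIM}. In higher dimensions it was proved very recently by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}. Their work allows us to evaluate $q_*$.

\begin{proposition}\label{prop-value}
Let $n\ge2$.
\begin{itemize}
\item[\textup{(a)}] For every $\A$ we have $1+\frac1n<q_*<2$.
\item[\textup{(b)}] For $\A=\mathcal T_{\delta,\nu}$ we have
\[
q_*=1+\frac{1}{n\,(1-(n-1)\delta)} .
\]
\item[\textup{(c)}] For $\A=\mathcal S_\nu$ and $\rho=\nu^{-2}$ we have $q_*\le1+\frac1n+\frac{n-1}{n\rho}$, with equality if $n=2$. If $n\ge3$, then $\max\{s_*,n/2\}=P_n(\rho)$, where $P_n(\rho)$ is the explicit exponent of \cite[Theorem 1.2]{CTW}. In particular, $q_*=1+1/P_n(\rho)$ when $\rho\ge n-1$.
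\end{itemize}
\end{proposition}

The proposition is proved in Appendix \ref{appendix}. This is the only place where the preprints \cite{CTW,HW} are used.

\begin{remark}\label{rem}
We note some consequences and examples.
\begin{itemize}
\item[\textup{(a)}] Since $\mathcal S_\nu\subset\A_\nu$, the exponent $q_*$ of $\A_\nu$ tends to $1+\frac1n$ as $\nu\to0$. So for $n\ge2$, the class $A_{1+\frac1n}$ is the largest $A_q$ class on which \eqref{Lin-est} holds for every $\nu$.
\item[\textup{(b)}] Theorem \ref{thm-Lin} applies to $|x|^\alpha$ for $-n<\alpha<n/s_*$, and to $|x_1|^\alpha$ for $-1<\alpha<1/s_*$. Condition \eqref{small} requires $|\alpha|$ to be small.
\item[\textup{(c)}] Let $\mathsf M$ be the Hardy--Littlewood maximal operator, $0\le\theta_1,\theta_2<1$, and let $h_1,h_2\in L^1(\R^n)$ be nonzero. By \cite{CR}, the theorem applies to $(\mathsf Mh_1)^{\theta_1}(\mathsf Mh_2)^{-\theta_2/s_*}$. These weights can vanish and blow up on dense sets.
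\end{itemize}
\end{remark}

We deduce Theorem \ref{thm-Lin} from a one-sided estimate of Evans type.

\begin{theorem}\label{thm-Evans}
For every $K\ge1$ there is $p_0=p_0(n,\A,K)>0$ with the following property. Assume \eqref{hyp}. Let $u\in\cW(C_T,\omega)$ satisfy
\begin{equation}\label{super}
\cL u\ge\omega g-f-b\quad\text{a.e. in }C_T,
\end{equation}
where $g,f\ge0$ are measurable and $b\ge0$ is a constant. Then for $p\in(0,p_0]$,
\begin{equation}\label{Evans-est}
\|g\|_{L^p(C_T,\omega)}\le N\Big(\frac1{|C_T|}\int_{C_T}u^+\,dxdt+\sup_{\partial'C_T}u^-+\|f\|_{L^{n+1}(C_T,\omega^{-n})}+Tb\Big),
\end{equation}
where $N=N(n,\A,K,p)$.
\end{theorem}

In particular, if $u\ge0$ and $\cL u\ge\omega\one_E$, then the mean of $u$ is at least $c\,\omega(E)^{1/p_0}$. This is an averaged form of the sojourn time estimate \cite[Theorem 1.3]{FP}.

\smallskip
Let us comment on related work. Condition \eqref{small} was used earlier by Cho, Fang and Phan \cite{CFP} to prove a Harnack inequality for \eqref{operator}. In both \cite{CFP} and \cite{FP} it serves to compare $\omega$ with its mean, and we know of no earlier form of \eqref{Lin-est} without it. The study of non-divergence operators through their adjoint solutions, which we follow, is that of Fabes and Stroock \cite{FS}; see \cite{Esc} for the parabolic case. For $\omega\equiv1$, the dependence of the exponent $\varepsilon$ on the ellipticity was recently improved in \cite{Sen}.

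Several questions are not settled here. We do not find the best $p_0$, and Theorem \ref{thm-opt} does not cover $n=1$. For coefficient classes outside the cases of Proposition \ref{prop-value}, we characterize $q_*$ but give no closed formula. We also do not prove pointwise lower bounds or a Harnack inequality.

\smallskip
We now describe the proofs. Put $\beta=1/\omega$, so that the equation involves $\beta u_t-a:D^2u$. Instead of freezing $\omega$, we absorb $\beta$ into a time-independent corrector $\phi$ satisfying $-a:D^2\phi\ge\beta$ for all $a\in\A$. In the full range of weights, $\phi$ is not uniformly bounded, and positivity spreads only outside the set where $\phi$ is large. On a cylinder of height about $1/\epsilon$, this set has relative measure $o(\epsilon)$, whereas the parabolic Aleksandrov--Bakelman--Pucci (ABP) estimate tolerates a loss of relative measure $c\epsilon$. This gap drives the iteration.

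A second difficulty is that the intrinsic height $r^2(\beta)_{B_r(x)}$ may increase as $r$ decreases, as it does for $\omega=|x|^\alpha$ with $\alpha>2$. Small cylinders are then not engulfed by large ones. We use a variant of the Krylov--Safonov covering argument \cite{KS}, in which the time lags are controlled only after integration in $x$. For Theorem \ref{thm-opt}, we show that \eqref{Lin-est} for periodic weights implies the elliptic inequality of Definition \ref{def-adm}.

\smallskip
The paper is organized as follows. Section \ref{sec-pre} contains the tools on weights, correctors and approximation. The prop-up lemmas are proved in Section \ref{sec-prop}. Theorems \ref{thm-Evans}, \ref{thm-Lin} and \ref{thm-opt} are proved in Sections \ref{sec-Evans}, \ref{sec-Lin} and \ref{sec-opt}, respectively.

\section{Preliminaries}\label{sec-pre}

In Sections \ref{sec-pre}--\ref{sec-Lin}, positive constants $N$ and $c$ depend only on $n$, $\A$, $K$, unless we say otherwise. We write
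\[
\beta=\frac1\omega,\qquad \cP u=\beta\,\cL u=\beta u_t-a:D^2u .
\]

\subsection{Muckenhoupt weights and scaling}
Let $[\omega]_{A_{q_*}}\le K$. Since $s_*\ge1$, H\"older's inequality gives $1\le(\omega)_B(\beta)_B\le K$ for every ball $B$. Hence
\begin{equation}\label{doubling}
(\beta)_{B_{3r}(x)}\le \frac{K}{(\omega)_{B_{3r}(x)}}\le\frac{3^nK}{(\omega)_{B_r(x)}}\le3^nK(\beta)_{B_r(x)} .
\end{equation}
Apply the reverse H\"older inequality \cite[Theorem 7.2.2]{Grafakos} to $\beta^{s_*}\in A_{1+s_*}$ and to $\omega$. This gives $s_1>s_*$ and $\sigma_0>0$, depending only on $n,\A,K$, such that
\begin{equation}\label{RH}
(\beta^{s_1})_B^{1/s_1}\le N(\beta)_B,\qquad(\omega^{1+\sigma_0})_B^{1/(1+\sigma_0)}\le N(\omega)_B .
\end{equation}

If $\cP u=h$ and $r,k>0$, then
\begin{equation}\label{scaling}
\tilde u(x,t)=r^{-2}u(x_0+rx,\ t_0+kr^2t)
\end{equation}
satisfies an equation of the same form, with $\tilde\beta(x)=\beta(x_0+rx)/k$ and with $a$, $h$ evaluated at the new point. The $A_q$ constants do not change. The estimates \eqref{Lin-est} and \eqref{Evans-est} are invariant under dilations of time, so it suffices to prove them for $T=1$.

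\subsection{The parabolic ABP estimate}
We use the following theorem of Krylov \cite{Krylov-1976} and Tso \cite{Tso}; see also \cite[Theorem 7.1]{Lieberman}.

\begin{theorem}\label{ABP}
Let $\omega$ lie between two positive constants, let $\Omega\subset B_r$ be open, and let $U=\Omega\times(t_1,t_2)$. If $v\in W^{2,1}_{n+1,\rm loc}(U)\cap C(\overline U)$, then
\[
\sup_Uv\le\sup_{\partial'U}v^++N(n,\A)\,r^{\frac n{n+1}}\|(\cP v)^+\|_{L^{n+1}(U,\omega)} .
\]
\end{theorem}

It is important that the constant depends neither on $\omega$ nor on $t_2-t_1$. Note also that $\|\omega h\|_{L^{n+1}(U,\omega^{-n})}=\|h\|_{L^{n+1}(U,\omega)}$.

\subsection{Elliptic correctors}
For a symmetric matrix $X$, let $\cM^+(X)=\max_{a\in\A}a:X$ and $\cM^-(X)=\min_{a\in\A}a:X$. Let $B$ be $B_1$ or $B_3$, and let $g\ge0$ be Lipschitz on $\overline B$. By the Evans--Krylov--Safonov theory of Bellman equations \cite{CC,Safonov}, there is a unique $\Phi[g]\in C^2(\overline B)$ with
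\[
-\cM^+(D^2\Phi[g])=g\ \text{ in }B,\qquad\Phi[g]=0\ \text{ on }\partial B .
\]
Thus
\begin{equation}\label{corrector}
-a:D^2\Phi[g]\ge g\quad\text{for every }a\in\A,
\end{equation}
with equality for some measurable $a=a(x)$. In particular, $\Phi[g]$ is non-negative and superharmonic. By the maximum principle, $\Phi$ is monotone, subadditive and positively homogeneous. Aleksandrov's estimate \cite[Theorem 9.1]{GT} and Definition \ref{def-adm} give
\begin{equation}\label{Phi-est}
\sup_B\Phi[g]\le N\|g\|_{L^n(B)},\qquad\|\Phi[g]\|_{L^1(B)}\le N(n,\A,s)\|g\|_{L^s(B)}\quad\text{for }s>s_* .
\end{equation}

\begin{lemma}\label{lem-adm}
\textup{(i)} Let $1\le s\le n$. If $\|\Phi[g]\|_{L^1(B_1)}\le N\|g\|_{L^s(B_1)}$ for all Lipschitz $g\ge0$ with compact support in $B_1$, then $s$ is admissible.

\textup{(ii)} Let $n\ge2$ and $\rho>1$. Suppose that, for some $\kappa>0$, the set $\A$ contains $\kappa(I+(\rho-1)e\otimes e)$ for every unit vector $e$. Then $s_*\ge n/d$, where $d=1+(n-1)/\rho$. In particular, $s_*>1$ for every $\A$.
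\end{lemma}

\begin{proof}
(i) Given $a$, $\phi$ and $\epsilon>0$, choose such a $g$ within $\epsilon$ of $|a:D^2\phi|$ in $L^n(B_1)$. By \eqref{corrector} and Aleksandrov's estimate, $|\phi|\le\Phi[g]+N\epsilon$. Integrate and let $\epsilon\to0$.

(ii) Take $e=x/|x|$. For radial $\phi$ we have $a:D^2\phi=\kappa\rho\,r^{1-d}(r^{d-1}\phi')'$. Let $\xi\ge0$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Define $\phi$ by $\phi(1)=0$ and $\phi'=-r^{1-d}\xi(r/\epsilon)$. For $\epsilon<1/2$ we have $\|\phi\|_{L^1}\ge c$ and $\|a:D^2\phi\|_{L^s}\le N\epsilon^{n/s-d}$. So no $s<n/d$ is admissible. Since $I$ is an interior point of $\A$, the hypothesis holds for some $\rho>1$, and then $d<n$.
\end{proof}

\subsection{Truncation and regularization}
The next lemma reduces our estimates to the smooth case.

\begin{lemma}\label{lem-approx}
Assume \eqref{hyp} with $T=1$. Let $u\in\cW(C_1,\omega)$ satisfy \eqref{super}, with $g$ bounded and $f\in L^{n+1}(C_1,\omega^{-n})$. Let $C'$ be a cylinder with closure in $C_1$. Then there are smooth functions $u_j$, smooth $\A$-valued matrices $a^j$, smooth weights $\omega_j$ each lying between two positive constants, bounded $g_j\ge0$, functions $f_j\ge0$ and constants $b_j\to b$ such that
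\[
\partial_tu_j-\omega_j\,a^j:D^2u_j\ge\omega_jg_j-f_j-b_j\quad\text{a.e. in }C'.
\]
Moreover, $u_j\to u$ uniformly and $g_j\to g$ in measure on $C'$, $\omega_j\to\omega$ in $L^1_{\rm loc}(\R^n)$, and
\[
[\omega_j]_{A_{q_*}}\le N(n)K,\qquad\limsup_{j\to\infty}\|f_j\|_{L^{n+1}(C',\omega_j^{-n})}\le\|f\|_{L^{n+1}(C_1,\omega^{-n})} .
\]
\end{lemma}

\begin{proof}
We make three successive approximations and then take a diagonal sequence.

\smallskip\noindent
\textbf{Step 1}. Denote mollification in $t$ by a superscript $\epsilon$. Since $\omega$ does not depend on $t$,
\[
\cL u^\epsilon\ge\omega g^\epsilon-f^\epsilon-b+\omega\big[(a:D^2u)^\epsilon-a:D^2u^\epsilon\big].
\]
The last term tends to zero in $L^{n+1}_{\rm loc}(C_1,\omega^{-n})$, and mollification does not increase the norm of $f$. Now fix $\epsilon$ and mollify $u^\epsilon$ in $x$. The time derivatives converge locally uniformly, because $\partial_tu^\epsilon$ is continuous. The Hessians converge in $L^{n+1}_{\rm loc}(\omega)$, because $\omega\in A_2\subset A_{n+1}$ and so $\mathsf M$ is bounded on $L^{n+1}(\omega)$. We add the first error to $b$ and the second to $f$. Hence we may assume that $u$ is smooth on $\overline{C'}$.

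\smallskip\noindent
\textbf{Step 2}. Let $\omega_k=\min\{\max\{\omega,1/k\},k\}$, and let $\cL_k$ be the corresponding operator. As $q_*\le2$, we have $[\omega_k]_{A_{q_*}}\le K+2$ by \cite[Proposition 2.3]{FP}. Where $\omega<1/k$, we have $\omega_k^{-n}\le\omega^{-n}$ and
\[
\cL_ku\ge\omega_kg-f-b-k^{-1}\sup_{C'}\big(g+|a:D^2u|\big).
\]
Where $\omega\ge1/k$, put $\vartheta=\omega_k/\omega\le1$. Then $\vartheta^{n+1}\omega_k^{-n}\le\omega^{-n}$ and
\[
\cL_ku=\vartheta\,\cL u+(1-\vartheta)u_t\ge\omega_kg-\vartheta f-b-|u_t|\one_{\{\omega>k\}} .
\]
The last term has norm $O(k^{-n/(n+1)})$ in $L^{n+1}(C',\omega_k^{-n})$. Hence we may assume that $\omega$ lies between two positive constants.

\smallskip\noindent
\textbf{Step 3}. Extend $a$ by $I$, and mollify $a$ and $\omega$ at scale $\epsilon$. The mollified matrix takes values in $\A$ by convexity. For $h\ge0$, the mean of the mollification of $h$ over $B_r(x)$ is at most $N(n)(h)_{B_{r+\epsilon}(x)}$. By Jensen's inequality, the $A_{q_*}$ constant therefore grows at most by a factor $N(n)$; compare \cite[Proposition 2.4]{FP}. The errors in \eqref{super} tend to zero in $L^{n+1}(C')$, and the weighted norm of $f$ converges, both by dominated convergence.
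\end{proof}

\section{Prop-up lemmas}\label{sec-prop}

In this section and in Subsection \ref{sub-adjoint}, we assume that $a$ and $\omega$ are smooth, that $\omega$ lies between two positive constants, and that $[\omega]_{A_{q_*}}\le K$. No constant depends on the first two assumptions. We begin with a tail estimate for the corrector of $\beta$.

\begin{lemma}\label{lem-tail}
Suppose that $(\beta)_{B_1}=1$, and let $\phi=\Phi[\beta]$ on $B_3$. There is $\sigma=\sigma(n,\A,K)>0$ such that
\[
|\{\phi\ge\lambda\}|\le N\lambda^{-1-\sigma}\quad\text{for all }\lambda>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{doubling} and \eqref{RH}, $\|\beta\|_{L^{s_1}(B_3)}\le N$. Put $s=(s_*+s_1)/2$ and $\sigma=s_1/s-1$. For $\ell=c\lambda$ with $c$ small, subadditivity gives
\[
\phi\le\ell\,\Phi[1]+\Phi[(\beta-\ell)^+]\le\tfrac\lambda2+\Phi[(\beta-\ell)^+].
\]
By \eqref{Phi-est}, the $L^1$ norm of the last term is at most $N\|(\beta-\ell)^+\|_{L^s(B_3)}\le N\ell^{-\sigma}$. Chebyshev's inequality completes the proof.
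\end{proof}

In the next lemma, the point is that $\theta$ does not depend on $\epsilon$.

\begin{lemma}[Prop-up lemma]\label{lem-prop}
There are positive constants $N_1,\mu,\theta,\epsilon_0$, depending only on $n,\A,K$, with the following property. Let $(\beta)_{B_1}=1$, let $\phi$ be as in Lemma \ref{lem-tail}, and let
\[
0<\epsilon\le\epsilon_0,\qquad H=N_1/\epsilon,\qquad H'>H .
\]
Suppose that $W\in W^{2,1}_{n+1}(B_3\times(0,H'))$ is non-negative and satisfies $\cP W\ge\one_E$, where $|(B_1\times(0,H))\setminus E|\le\theta$. Then
\[
W(x,t)\ge N_1^{-1}e^{-\mu(t-H)}\quad\text{whenever }x\in B_2,\ \ \epsilon\phi(x)<1,\ \ H\le t\le H'.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}. We construct a barrier. For $k=k(n,\A)$ large, $a:D^2|x|^{-k}\ge0$ for all $a\in\A$ and $x\ne0$. Take a large multiple of $|x|^{-k}-3^{-k}$ and modify it inside $B_1$. This gives $\psi\in C^2(\overline B_3)$ and $N_1=N_1(n,\A)$ such that
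\[
\psi=0\ \text{on }\partial B_3,\qquad\psi\ge4\ \text{on }B_2,\qquad\psi\le N_1,\qquad-a:D^2\psi\le N_1\one_{B_1}\ \text{ for all }a\in\A .
\]
For $L>1$, consider the compact set
\[
Z=\{x\in\overline B_1:\ \omega(x)\ge L\ \text{ or }\ \epsilon\phi(x)\ge1\}.
\]
Since $(\omega)_{B_1}\le K$, Lemma \ref{lem-tail} gives $|Z|\le N(L^{-1}+\epsilon_0^{1+\sigma})$. By \eqref{Phi-est}, we can fix $L$ large and $\epsilon_0$ small so that there is a Lipschitz function $g\ge N_1\one_Z$ with $\Phi[g]\le1$ in $B_3$. Put
\[
G=B_1\setminus Z,\qquad\varphi=\psi-\epsilon\phi-\Phi[g].
\]
By \eqref{corrector},
\begin{equation}\label{barrier}
-a:D^2\varphi\le N_1\one_G-\epsilon\beta\quad\text{in }B_3,\text{ for all }a\in\A .
\end{equation}
Also $\varphi\le N_1$, $\varphi=0$ on $\partial B_3$, and $\varphi\ge2$ on $B_2\cap\{\epsilon\phi<1\}$. The last set contains $G$, and $\omega\le L$ on $G$.

\smallskip\noindent
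\textbf{Step 2}. Let $v=\varphi-\epsilon(H-t)-N_1W$ in $B_3\times(0,H)$. Since $\epsilon H=N_1$, we have $v\le0$ on the parabolic boundary. By \eqref{barrier},
\[
\cP v\le N_1\one_{(G\times(0,H))\setminus E}.
\]
Theorem \ref{ABP} gives $v\le NN_1(L\theta)^{1/(n+1)}$. We fix $\theta$ so that this bound is at most $1$. Then
\begin{equation}\label{at-H}
N_1W(\cdot,H)\ge\varphi-1\quad\text{in }B_3 .
\end{equation}

\smallskip\noindent
\textbf{Step 3}. Let $\mu=N_1L$, and let $v=e^{-\mu(t-H)}(\varphi-1)-N_1W$ in $\{\varphi>1\}\times(H,H')$. By \eqref{at-H} and $W\ge0$, we have $v\le0$ on the parabolic boundary. On $G$ we have $\beta(\varphi-1)\ge1/L$. Hence
\[
\cP v\le e^{-\mu(t-H)}\big[N_1\one_G-\mu\beta(\varphi-1)\big]\le0 .
\]
So $v\le0$ by Theorem \ref{ABP}. This gives the assertion, because $\varphi\ge2$ at the points $x$ in question.
\end{proof}

We now choose $\epsilon$. With $H=N_1/\epsilon$, put
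\[
\eta=\frac{\theta}{H|B_1|}=\frac{\theta\epsilon}{N_1|B_1|}.
\]
By Lemma \ref{lem-tail}, $|\{\epsilon\phi\ge1\}|\le N\epsilon^{1+\sigma}$. We can therefore fix $\epsilon=\epsilon(n,\A,K)\le\epsilon_0$ so that $\eta<1$ and
\begin{equation}\label{eps-choice}
|\{\epsilon\phi\ge1\}|\le\tfrac\eta8|B_2| .
\end{equation}
From now on $H$ and $\eta$ are fixed, and we write
\[
\tau(x,r)=Hr^2(\beta)_{B_r(x)} .
\]
An \emph{intrinsic cylinder} is a set $D=B_r(x)\times J$, where $J$ is an open interval of length $\tau(x,r)$. Its \emph{successor} is $D^+=B_{2r}(x)\times J^+$, where $J^+$ is the open interval of length $\tau(x,2r)$ with $\inf J^+=\sup J$. We also put $\widehat D=B_{3r}(x)\times(\inf J,\sup J^+)$. By \eqref{doubling}, $c|J|\le|J^+|\le N|J|$.

\begin{corollary}\label{cor-prop}
Let $D=B_r(x)\times J$ be an intrinsic cylinder, and let $E\subset D$ satisfy $|D\setminus E|\le\eta|D|$. Suppose that $W\in W^{2,1}_{n+1}(\widehat D)$, $W\ge0$ and $\cP W\ge\one_E$. Then there is $S\subset B_{2r}(x)$ with $|S|\ge(1-\frac\eta4)|B_{2r}|$ such that
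\[
W\ge cr^2\quad\text{and}\quad\beta W\ge c|J^+|\qquad\text{on }S\times J^+ .
\]
\end{corollary}

\begin{proof}
By \eqref{scaling} with $k=(\beta)_{B_r(x)}$, we may assume that $D=B_1\times(0,H)$ and $(\beta)_{B_1}=1$. Then $|D\setminus E|\le\theta$ and $|J^+|\le N$. Since $(\omega)_{B_2}\le2^nK$, there is $L'=L'(n,\A,K)$ with $|B_2\cap\{\omega>L'\}|\le\frac\eta8|B_2|$. Take $S=B_2\cap\{\epsilon\phi<1\}\cap\{\omega\le L'\}$, and use \eqref{eps-choice} and Lemma \ref{lem-prop}.
\end{proof}

\section{Evans type estimates and Proof of Theorem \ref{thm-Evans}}\label{sec-Evans}

\subsection{An adjoint solution}\label{sub-adjoint}
We keep the assumptions of Section \ref{sec-prop}, and we assume \eqref{hyp} with $T=1$. In particular, $\beta(B_3)\le N$.

Since the coefficients are smooth, for each $h\in L^{n+1}(C_1)$ there is a unique $\cG h\in W^{2,1}_{n+1}(C_1)\subset C(\overline C_1)$ with $\cP\cG h=h$ in $C_1$ and $\cG h=0$ on $\partial'C_1$; see \cite[Chapter VII]{Lieberman}. By Theorem \ref{ABP}, the functional $h\mapsto\int_{C_1}\cG h$ is positive and bounded. So there is a non-negative $m\in L^{(n+1)/n}(C_1)$ such that
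\begin{equation}\label{def-m}
\int_{C_1}mh\,dxdt=\int_{C_1}\cG h\,dxdt\quad\text{for all }h\in L^{n+1}(C_1).
\end{equation}
Our goal is to show that $m$ is rarely small.

\begin{lemma}\label{lem-m}
There is $M=M(n,\A,K)>1$ such that the following holds for every intrinsic cylinder $D$ of radius $r$ with $\widehat D\subset C_1$.
\begin{itemize}
\item[\textup{(i)}] $|D\cap\{m\ge r^2/M\}|\ge\eta|D|$.
\item[\textup{(ii)}] If $\lambda>0$ and $|D^+\cap\{m\ge\lambda\}|\ge\frac\eta2|D^+|$, then $|D\cap\{m\ge\lambda/M\}|\ge\eta|D|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E\subset D$ satisfy $|D\setminus E|\le\eta|D|$, and let $W=\cG\one_E\ge0$. Let $\chi(t)$ be the continuous function that equals $1$ before $J^+$, is affine on $J^+$, and vanishes after $J^+$. Then $\chi W$ vanishes on $\partial'C_1$, and
\[
\cP(\chi W)=\one_E-|J^+|^{-1}\beta W\one_{B_1\times J^+}.
\]
By \eqref{def-m} and Corollary \ref{cor-prop},
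\begin{equation}\label{key}
\int_Em=\int_{C_1}\chi W+\frac1{|J^+|}\int_{B_1\times J^+}\beta Wm\ \ge\ cr^2|D|+c\int_{S\times J^+}m .
\end{equation}

If (i) fails, take $E=D\cap\{m<r^2/M\}$. Then \eqref{key} gives $1/M\ge c$.

If (ii) fails, take $E=D\cap\{m<\lambda/M\}$. The set $\{m\ge\lambda\}$ meets $S\times J^+$ in measure at least $\frac\eta4|D^+|\ge c|D|$. So \eqref{key} again gives $1/M\ge c$.

Both conclusions are false if $M$ is large enough.
\end{proof}

\begin{proposition}\label{prop-m}
There is $\kappa=\kappa(n,\A,K)\in(0,1)$ such that
\[
|\{m<\lambda\}|\le N\lambda^\kappa\quad\text{for all }\lambda>0 .
\]
\end{proposition}

\begin{proof}
Write $F_\lambda=\{z\in C_1:m(z)<\lambda\}$, and fix $\lambda\in(0,1/M]$. For $j\ge-1$, put
\[
r_j=2^{-j}\sqrt{M\lambda},\qquad\Sigma_j(x)=\sum_{i\ge j}\tau(x,r_i).
\]
The series converges because $\beta$ is bounded. By Fubini's theorem, for every ball $B_R(y)$,
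\begin{equation}\label{lag}
\int_{B_R(y)}\Sigma_j(x)\,dx\le H\sum_{i\ge j}r_i^2\,\beta(B_{R+r_i}(y))\le2Hr_j^2\,\beta(B_{R+r_j}(y)).
\end{equation}

\smallskip\noindent
\textbf{Step 1}. We attach a cylinder to most points of $F_\lambda$. For $z=(x,t)$, define the intrinsic cylinders
\[
D_j(z)=B_{r_j}(x)\times\big(t+\Sigma_{j+1}(x),\ t+\Sigma_j(x)\big).
\]
Then $D_{j-1}(z)$ is the successor of $D_j(z)$. Let
\[
V=\{(x,t)\in C_1:\ |x|<1-3r_0,\ \ t+\Sigma_{-1}(x)<1\}.
\]
For $z\in V$ and $j\ge0$, we have $\widehat D_j(z)\subset C_1$. By \eqref{lag} and $r_0\le1$,
\begin{equation}\label{layer}
|C_1\setminus V|\le Nr_0+Nr_0^2\,\beta(B_3)\le N\sqrt\lambda .
\end{equation}

Let $z\in F_\lambda\cap V$ be a point of density of $F_\lambda$ with respect to standard parabolic cylinders. Almost every point of $F_\lambda\cap V$ is such a point. Since $\beta$ lies between two positive constants, $D_j(z)$ fills a fixed fraction of a standard parabolic cylinder centered at $z$ and shrinking to $z$. So the density of $\{m\ge\lambda\}$ in $D_j(z)$ tends to $0$ as $j\to\infty$. In $D_0(z)$ this density is at least $\eta$, by Lemma \ref{lem-m}(i).

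Hence there is $j=j(z)\ge1$ such that the density is less than $\eta/2$ in $D_j(z)$ and at least $\eta/2$ in $D_{j-1}(z)$. Write $D(z)=D_{j(z)}(z)$. By Lemma \ref{lem-m}(ii),
\begin{equation}\label{gain}
|D(z)\cap(F_\lambda\setminus F_{\lambda/M})|\ge\tfrac\eta2|D(z)| .
\end{equation}

\smallskip\noindent
\textbf{Step 2}. We select disjoint cylinders. For $j=1,2,\dots$ in turn, choose a maximal disjoint family among the cylinders $D(z)$ with $j(z)=j$ that meet none of those already chosen. Each of these families is finite.

Every $D(z)$, with $z=(x,t)$, meets a chosen cylinder $D'=B_{r_i}(x')\times J'$ with $i\le j(z)$. Then $|x-x'|<2r_i$, and some $t'\in J'$ satisfies $0<t'-t<\Sigma_{j(z)}(x)\le\Sigma_i(x)$. So $z$ belongs to
\[
\widetilde D'=\{(y,t''):\ y\in B_{2r_i}(x'),\ \ \inf J'-\Sigma_i(y)<t''<\sup J'\}.
\]
We have $|D'|=Hr_i^2\beta(B_{r_i}(x'))$. Therefore \eqref{lag} and \eqref{doubling} give
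\[
|\widetilde D'|\le2^n|D'|+2Hr_i^2\,\beta(B_{3r_i}(x'))\le N|D'| .
\]
We sum over the chosen cylinders and use \eqref{layer} and \eqref{gain}. This gives $N_2=N_2(n,\A,K)>1$ such that
\[
|F_\lambda|\le N_2\big(|F_\lambda|-|F_{\lambda/M}|\big)+N_2\sqrt\lambda .
\]
Equivalently, $|F_{\lambda/M}|\le(1-N_2^{-1})|F_\lambda|+\sqrt\lambda$. Iterating with $\lambda=M^{-k}$, $k=1,2,\dots$, we see that $|F_{M^{-k}}|$ decays geometrically. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Evans}}
\begin{proof}
We may assume that $T=1$. Let $\mathcal N$ be any number larger than the expression in parentheses in \eqref{Evans-est}, which we may assume to be finite. We claim that
\begin{equation}\label{weak}
|\{g>\lambda\mathcal N\}|\le N\lambda^{-\kappa/2}\quad\text{for }\lambda\ge1,
\end{equation}
with $\kappa=\kappa(n,\A,K)>0$. By monotone convergence, it suffices to treat bounded $g$.

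First, let $u$ be smooth on $\overline C_1$, and let $a$ and $\omega$ be as in Subsection \ref{sub-adjoint}. The function
\[
w=u+\sup_{\partial'C_1}u^-+bt+\cG(\beta f)
\]
satisfies $\cP w\ge g$ in $C_1$ and $w\ge0$ on $\partial'C_1$. So $\cG g\le w$. By Theorem \ref{ABP}, $\cG(\beta f)\le N\|f\|_{L^{n+1}(C_1,\omega^{-n})}$. Hence \eqref{def-m} gives $\int_{C_1}mg\le N\mathcal N$. By Proposition \ref{prop-m},
\[
|\{g>\lambda\mathcal N\}|\le|\{m<\lambda^{-1/2}\}|+|\{mg>\lambda^{1/2}\mathcal N\}|\le N\lambda^{-\kappa/2}.
\]

In general, apply Lemma \ref{lem-approx} on $C'=B_R\times(1-R,R)$, where $R\in(\frac34,1)$. After $C'$ is rescaled to $C_1$, the weights $\omega_j$ satisfy \eqref{hyp} for large $j$, with $K$ replaced by a constant depending only on $n$ and $K$. We apply the smooth case to $u_j$, let $j\to\infty$, and then let $R\to1$, using the continuity of $u$ on $\overline C_1$. This proves \eqref{weak}.

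Finally, by \eqref{RH} and H\"older's inequality, $\omega(E)\le N|E|^{\sigma_0/(1+\sigma_0)}$ for all measurable $E\subset C_1$. Thus $\omega(\{g>\lambda\mathcal N\})\le N\lambda^{-2p_0}$ for $\lambda\ge1$, where $p_0=\frac{\kappa\sigma_0}{4(1+\sigma_0)}$. Since $\omega(C_1)\le N$, integration in $\lambda$ gives \eqref{Evans-est}.
\end{proof}

\section{Lin type estimates and Proof of Theorem \ref{thm-Lin}}\label{sec-Lin}

As in \cite{Lin}, we apply the one-sided estimate to operators adapted to the Hessian of $u$. These operators must keep their coefficients in $\A$, since $q_*$ depends on $\A$. We therefore use both extremal operators.

\begin{proof}[Proof of Theorem \ref{thm-Lin}]
Let $T=1$ and $b=\|f_0\|_{L^\infty(C_1)}$. Let $\mathcal N$ be the expression in parentheses in \eqref{Lin-est}, which we may assume to be finite. Apply Lemma \ref{lem-approx} with $g=0$ to $u$ and to $-u$, and then apply Theorem \ref{ABP} to the functions $-u_j-b_jt$. Letting $j\to\infty$ and $C'\uparrow C_1$, we obtain
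\[
\sup_{C_1}|u|\le N\mathcal N .
\]
Choose measurable $\A$-valued matrices $a^\pm$ with $a^\pm:D^2u=\cM^\pm(D^2u)$, and let $\cL^\pm$ be the corresponding operators \eqref{operator}. The functions
\[
g_-=a:D^2u-\cM^-(D^2u),\qquad g_+=\cM^+(D^2u)-a:D^2u
\]
are non-negative, and
\[
\cL^-u=\cL u+\omega g_-\ge\omega g_--|f|-b,\qquad\cL^+(-u)=-\cL u+\omega g_+\ge\omega g_+-|f|-b .
\]
By Theorem \ref{thm-Evans}, $\|g_\pm\|_{L^p(C_1,\omega)}\le N(n,\A,K,p)\,\mathcal N$ for $p\le p_0$. Since $\A$ has an interior point,
\[
g_++g_-=\cM^+(D^2u)-\cM^-(D^2u)\ge c|D^2u| .
\]
This proves \eqref{Lin-est}.
\end{proof}

\section{Periodic weights and Proof of Theorem \ref{thm-opt}}\label{sec-opt}

\begin{proof}
By Lemma \ref{lem-adm}(ii), $s_*>1$. Decreasing $q$ if necessary, we may assume that $s_0=1/(q-1)$ lies in $(1,s_*)$. Fix exponents
\[
s_0<s<s_2<s_3<s_* .
\]
The constant $K$ is specified in Step 1. Suppose that the conclusion of the theorem fails for some $p$ and $N_*$. We show that $s_3$ is then admissible, which is a contradiction.

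Let $g\not\equiv0$ be Lipschitz with compact support in $B_1$ and $0\le g\le1$. Put $\gamma=\int g\,dx$, and let $\Phi=\Phi[g]$ on $B_1$. The constants below do not depend on $g$. Those in Step 1 do not depend on $p$ or $N_*$ either.

\smallskip\noindent
\textbf{Step 1}. We construct the coefficients. Let $Q=(-4,4)^n$. Extend $g$ by zero to $Q$, and then to $\R^n$ by repeated even reflection in the faces of $Q$. The centered maximal function $\mathsf Mg$ is Lipschitz and has the same symmetries. It satisfies
\[
\max\{g,c\gamma\}\le\mathsf Mg\le1\ \text{ in }\R^n,\qquad\mathsf Mg\le N\gamma\ \text{ in }Q\setminus B_{3/2}.
\]
Let $\xi$ be a smooth cutoff with $0\le\xi\le1$, equal to $1$ on $B_{3/2}$ and to $0$ outside $B_2$. Define
\[
\beta=\xi\,(\mathsf Mg/\gamma)^{1/s}+1-\xi\quad\text{in }Q,
\]
extend $\beta$ by even reflection, and put $\omega=1/\beta$. Then $\beta$ is comparable to $(\mathsf Mg/\gamma)^{1/s}$, and
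\begin{equation}\label{beta-bounds}
\max\{c,\gamma^{-1/s}g\}\le\beta\le N\gamma^{-1/s}.
\end{equation}
The Coifman--Rochberg theorem \cite{CR} states that $(\mathsf Mg)^{\vartheta}\in A_1$ for $0<\vartheta<1$, with a constant depending only on $n$ and $\vartheta$. With $\vartheta=s_0/s$, it gives $(\beta^{s_0})_B^{1/s_0}\le N\inf_B\beta$ for every ball $B$. Hence $[\omega]_{A_q}\le N$. Also $\omega\le N$, and $\omega=1$ on $Q\setminus B_2$. So there are $K=K(n,\A,q)$ and $R_0=R_0(n)\ge2$ such that
\[
[\omega]_{A_q}\le K,\qquad K^{-1}\le(\omega)_{B_R}\le K\quad\text{for }R\ge R_0 .
\]

Next, take a measurable matrix that gives equality in \eqref{corrector}, extend it by $I$ outside $B_1$, and mollify. This gives a smooth $a:Q\to\A$, equal to $I$ outside $B_2$, with
\begin{equation}\label{a-choice}
\|a:D^2\Phi+g\|_{L^n(B_1)}\le\gamma .
\end{equation}
We extend $a$ by reflection, so that $\cL$ commutes with the reflections in the faces of $Q$. The extension is smooth and takes values in $\A$.

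Let $u_0=\min\{1,\operatorname{dist}(\cdot,\partial Q)\}$ in $Q$, extended by odd reflection. Let $u$ be the bounded solution of
\[
\cL u=0\ \text{ in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\]
It is classical for $t>0$, and $|u|\le1$. By uniqueness, $u$ is odd across the faces of $Q$ and is $16\mathbb Z^n$-periodic. So $u=0$ on $\partial Q$ and $u\ge0$ in $Q$. Since $u_0$ is a minimum of affine functions in $Q$, the maximum principle gives $u\le u_0$ there. Comparing $u(\cdot,t+h)$ with $u(\cdot,t)$, we see that $u$ is non-increasing in $t$ in $Q$.

\smallskip\noindent
\textbf{Step 2}. Let $x_*=3e_2$. We prove that
\begin{equation}\label{decay}
u(x_*,t)\le\frac N{1+t}\quad\text{for }t>0 .
\end{equation}
Let $\Gamma$ be the segment $\{x_*+\ell e_1:|\ell|\le4\}$, whose endpoints lie on $\partial Q$. Let $U$ be its open $1$-neighborhood. In $U$ we have $\omega=1$ and $a=I$.

For $R\ge R_0$, apply our supposition to $u(Rx,R^2(t+1))$, with the coefficients $\omega(Rx)$ and $a(Rx)$. This gives
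\[
\int_{R^2}^{2R^2}\!\!\int_{B_R}|D^2u|^p\,\omega\,dxdt\le N_*^p\,R^{n+2-2p}.
\]
After increasing $R_0$, the ball $B_R$ contains at least $cR^n$ disjoint translates of $U$ by vectors of $16\mathbb Z^n$. So there is $t_1\in[R^2+1,2R^2]$ with
\[
\int_{t_1-1}^{t_1}\int_U|D^2u|^p\,dxdt\le NR^{-2p}.
\]
The function $D_{11}u$ solves the heat equation in $U\times(0,\infty)$. The local maximum estimate, which holds for every $p>0$, gives $|D_{11}u(\cdot,t_1)|\le NR^{-2}$ on $\Gamma$. Since $u$ vanishes at both ends of $\Gamma$, it follows that
\[
u(x_*,2R^2)\le u(x_*,t_1)\le NR^{-2}.
\]
Together with $u\le1$, this proves \eqref{decay}.

\smallskip\noindent
\textbf{Step 3}. We estimate $\Phi$. For $t_2>0$, let $v=\int_0^{t_2}u\,dt$. Integrate the equation over $(h,t_2)$ and let $h\to0$, using interior $W^{2,n}$ estimates. We find that $v$ is a strong solution of
\[
-a:D^2v=\beta\,\big(u_0-u(\cdot,t_2)\big)\ge0\ \text{ in }Q,\qquad v=0\ \text{ on }\partial Q .
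\]
By monotonicity in $t$, the maximum principle and \eqref{beta-bounds},
\[
t_2\,u(\cdot,t_2)\le v\le N\gamma^{-1/s}\quad\text{in }Q .
\]
We take $t_2=2N\gamma^{-1/s}$, so that $u(\cdot,t_2)\le\frac12$. Then $-a:D^2v\ge\frac12\gamma^{-1/s}g$ in $B_1$. By \eqref{a-choice} and Aleksandrov's estimate,
\[
\Phi\le2\gamma^{1/s}v+N\gamma\quad\text{in }B_1 .
\]
Compare $v$ with a multiple of the subsolution $|x|^{-k}-4^{-k}$ in $B_4\setminus\overline B_{1/2}$, and use \eqref{decay}. This gives
\[
\min_{\overline B_{1/2}}v\le Nv(x_*)\le N\log(2+1/\gamma).
\]
The Green function $G$ of the Laplacian in $B_1$ satisfies
\[
\int_{B_1}G(x,y)\,dx=\frac{1-|y|^2}{2n}\le NG(x_0,y)\quad\text{for }|x_0|\le\tfrac12 .
\]
Since $\Phi$ is superharmonic and vanishes on $\partial B_1$, we conclude that
\begin{equation}\label{restricted}
\|\Phi[g]\|_{L^1(B_1)}\le N\min_{\overline B_{1/2}}\Phi\le N\gamma^{1/s}\log(2+1/\gamma)\le N\Big(\int g\,dx\Big)^{1/s_2}.
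\end{equation}

\smallskip\noindent
\textbf{Step 4}. Let $h\ge0$ be Lipschitz with compact support in $B_1$ and $\|h\|_{L^{s_3}}=1$. Put $g_k=\min\{1,(2^{-k}h-1)^+\}$. Then $h\le1+\sum_{k\ge0}2^kg_k$, where the sum is finite, and $\int g_k\le2^{-ks_3}$. By subadditivity and \eqref{restricted},
\[
\|\Phi[h]\|_{L^1(B_1)}\le N+N\sum_{k\ge0}2^{k(1-s_3/s_2)}\le N .
\]
By Lemma \ref{lem-adm}(i), $s_3$ is admissible. This contradicts $s_3<s_*$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-value}}\label{appendix}

\begin{proof}
\textbf{Proof of (a)}. Fabes and Stroock \cite{FS} proved that the maximum estimate holds for some $s<n$, depending only on $n$ and the ellipticity. So $s_*<n$. Lemma \ref{lem-adm}(ii) gives $s_*>1$.

\smallskip\noindent
\textbf{Proof of (b)}. Put $s_\delta=n(1-(n-1)\delta)\in(1,n)$. Lemma \ref{lem-adm}(ii) with $\rho=(1-(n-1)\delta)/\delta$ gives $s_*\ge s_\delta$. For the converse, let $g\ge0$ be Lipschitz and let $w=-\Phi[g]$ on $B_1$. Then $\Delta w\ge0$ and $\|w\|_{L^1}\le N\int\Delta w$. By Lemma \ref{lem-adm}(i), it suffices to prove
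\begin{equation}\label{goal}
\int_{B_1}\Delta w\,dx\le N\|g\|_{L^s(B_1)}
\end{equation}
for $s>s_\delta$ close to $s_\delta$. There is a measurable matrix $\bar a$ with
\begin{equation}\label{abar}
\tr\bar a=1,\qquad\bar a\ge\delta I,\qquad0\le\bar a:D^2w\le Ng .
\end{equation}

\smallskip\noindent
\textbf{Case 1: $s_\delta\ge2$.} Then $n\ge3$. Hung and Wu \cite[Lemma 2.1 and Proposition 2.3]{HW} prove the following. If $a$ is smooth on $\overline B_1$, $\tr a=1$ and $a\ge\delta I$, then there is a smooth $\bar m\ge0$ such that
\[
\int_{B_1}\bar m\,a:D^2v\,dx=\int_{\partial B_1}\partial_rv\,dS\quad\text{whenever }v=0\text{ on }\partial B_1,
\]
and $\|\bar m\|_{L^{s/(s-1)}(B_1)}\le N(n,\delta,s)$ for $\max\{2,s_\delta\}<s<n$. Taking $v=w$, we get $\int\Delta w\le N\|a:D^2w\|_{L^s}$. Letting $a$ tend to $\bar a$ almost everywhere proves \eqref{goal}.

\smallskip\noindent
\textbf{Case 2: $s_\delta<2$.} For $n\ge4$ this range lies outside the cited statement, so we give a proof. The idea of integrating a shifted determinant inequality against a power of the shift is taken from \cite{CTW,HW}.

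Let $s_\delta<s<2$. Let $\lambda_1$ be the smallest eigenvalue of $D^2w$, and let $y$ be the mean of the other $n-1$ eigenvalues. Then $y\ge\max\{0,\lambda_1\}$ and $\Delta w=ny-(y-\lambda_1)$. By \eqref{abar},
\begin{equation}\label{pucci}
y-\frac{s_\delta}n(y-\lambda_1)=\delta\Delta w+(1-n\delta)\lambda_1\le\bar a:D^2w\le Ng .
\end{equation}

For $t>0$, put $v=\frac t2(|x|^2-1)-w$. Let $|e|=1$ and $0<\varrho<\partial_rv(e)$. The minimum of $v-\varrho e\cdot x$ over $\partial B_1$ is attained at $e$, and the function decreases inward from there. So it has an interior minimum. The area formula and the convexity of $z\mapsto(t-z)_+^n$ then give
\[
\int_{\{D^2v\ge0\}}\det D^2v\,dx\ge\frac1n\int_{\partial B_1}(t-\partial_rw)_+^n\,dS\ge\int_{B_1}\big(t^n-t^{n-1}\Delta w\big)\,dx .
\]
By the arithmetic-geometric mean inequality, $\one_{\{D^2v\ge0\}}\det D^2v\le(t-\lambda_1)(t-y)_+^{n-1}$. With
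\[
R(t,y)=(t-y)_+^n-t^n+nt^{n-1}y,
\]
these two inequalities yield
\begin{equation}\label{shift}
\int_{B_1}\Big[R(t,y)-\frac{y-\lambda_1}n\,\partial_yR(t,y)\Big]dx\ge0 .
\end{equation}
Both $R$ and $\partial_yR$ are non-negative for $y\ge0$. Since $1<s<2$, homogeneity gives
\[
\int_0^\infty R(t,y)\,t^{s-n-1}dt=c_sy^s,\qquad\int_0^\infty\partial_yR(t,y)\,t^{s-n-1}dt=s\,c_sy^{s-1},
\]
with $0<c_s<\infty$. We integrate \eqref{shift} against $t^{s-n-1}dt$ and use \eqref{pucci} to obtain
\[
0\le\int_{B_1}y^{s-1}\Big[y-\frac sn(y-\lambda_1)\Big]dx\le\Big(1-\frac s{s_\delta}\Big)\int_{B_1}y^s\,dx+N\int_{B_1}y^{s-1}g\,dx .
\]
Hence $\|y\|_{L^s}\le N\|g\|_{L^s}$. As $\Delta w\le ny$, this proves \eqref{goal}.

\smallskip\noindent
\textbf{Proof of (c)}. The upper bound for $q_*$ is Lemma \ref{lem-adm}(ii). If $n=2$, then $\mathcal S_\nu\subset\mathcal T_{\delta,\nu}$ with $\delta=1/(1+\rho)$, and (b) gives equality.

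Let $n\ge3$. By \cite[Theorem 1.2]{CTW} and the sharpness statement that follows it, $P_n(\rho)\in[n/2,n)$, and the estimate
\begin{equation}\label{max}
\sup_{B_1}|\phi|\le N\|a:D^2\phi\|_{L^s(B_1)},\qquad\phi\in C^2(\overline B_1),\quad\phi|_{\partial B_1}=0,
\end{equation}
holds uniformly for $\mathcal S_\nu$-valued $a$ when $s>P_n(\rho)$ and fails when $1<s<P_n(\rho)$. So $\max\{s_*,n/2\}\le P_n(\rho)$.

Conversely, let $s\in(n/2,n]$ be admissible. We use the dyadic argument of \cite[Section 2]{HW}. Let $a$ and $g\ge0$ be smooth, and let $v_r$ solve $-a:D^2v_r=g$ in $B_r(x_0)$ with zero boundary values. Then $v_r-v_{r/2}$ solves the homogeneous equation in $B_{r/2}(x_0)$ and lies between $0$ and $v_r$. The Krylov--Safonov Harnack inequality and admissibility give
\[
v_r(x_0)-v_{r/2}(x_0)\le Nr^{-n}\|v_r\|_{L^1(B_r(x_0))}\le Nr^{2-n/s}\|g\|_{L^s}.
\]
Summing over $r=2,1,\frac12,\dots$ gives $v_2(x_0)\le N\|g\|_{L^s}$. Comparison and approximation, as in Lemma \ref{lem-adm}(i), now yield \eqref{max}. So $s\ge P_n(\rho)$, and therefore $\max\{s_*,n/2\}=P_n(\rho)$. Finally, if $\rho\ge n-1$, then $s_*\ge n/2$ by Lemma \ref{lem-adm}(ii).
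\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane}, J. Reine Angew. Math. 591 (2006), 49--74.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{CTW} S. Chen, N. S. Trudinger and X.-J. Wang, \emph{Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

\bibitem{CFP} S. Cho, J. Fang and T. Phan, \emph{Harnack inequality for singular or degenerate parabolic equations in non-divergence form}, arXiv:2409.09437.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{Esc} L. Escauriaza, \emph{Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form}, Comm. Partial Differential Equations 25 (2000), 821--845.

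\bibitem{Evans} L. C. Evans, \emph{Some estimates for nondivergence structure, second order elliptic equations}, Trans. Amer. Math. Soc. 287 (1985), 701--712.

\bibitem{FS} E. B. Fabes and D. W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984), 997--1016.

\bibitem{FP} J. Fang and T. Phan, \emph{On $W^{2,\varepsilon}$-estimates for a class of singular-degenerate parabolic equations}, arXiv:2601.04324.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{HW} J.-Y. Hung and N. Wu, \emph{Sharp $L^q$ estimate of adjoint problem and Pucci conjecture}, arXiv:2610.19633.

\bibitem{Krylov-1976} N. V. Krylov, \emph{Sequences of convex functions, and estimates of the maximum of the solution of a parabolic equation}, Sibirsk. Mat. Zh. 17 (1976), 290--303.

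\bibitem{Krylov-2012} N. V. Krylov, \emph{Some $L_p$-estimates for elliptic and parabolic operators with measurable coefficients}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 2073--2090.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{Lieberman} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Lin} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. 96 (1986), 447--451.

\bibitem{Pucci} C. Pucci, \emph{Operatori ellittici estremanti}, Ann. Mat. Pura Appl. (4) 72 (1966), 141--170.

\bibitem{Safonov} M. V. Safonov, \emph{Classical solution of second-order nonlinear elliptic equations}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 1272--1287.

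\bibitem{Sen} A. Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063.

\bibitem{Tso} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985), 543--553.

\bibitem{Wang} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

\end{thebibliography}

\end{document}
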